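\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\makeatletter
\def\subsubsection{\@startsection{subsubsection}{3}%
  \z@{.5\linespacing\@plus.7\linespacing}{-.5em}%
  {\normalfont\bfseries}}
\makeatother

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assu}{Assumption}
\renewcommand{\theassu}{\Alph{assu}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Tilt stability and Castelnuovo's method}
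\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Macr\`i and Schmidt that extends the Gruson--Peskine genus bound from projective space to other threefolds of Picard rank one. Cutting the Harder--Narasimhan filtration of the ideal sheaf of a curve at tilt slope zero produces a piecewise affine function. Its integral determines the degree and its first moment bounds the genus. The theorem follows by comparing it with one explicit function. No walls are computed, and no bounds for objects of rank zero or two are needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The following bound, which goes back to Halphen, was proved in \cite{GP78,Har80}. For a real number $d>0$ and an integer $k\geq 1$, write $d=km-f$ with $m\in\Z$ and $0\leq f<k$, and put
\[
\tilde E(d,k):=\frac{d^2}{2k}+\frac{dk}{2}-\frac12 f\left(k-f-1+\frac fk\right).
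\]

\begin{thm}[Gruson--Peskine, Harris]
\label{thm:GP}
An integral curve in $\PP^3$ of degree $d>k(k-1)$ that lies on no surface of degree less than $k$ has arithmetic genus at most $\tilde E(d,k)-2d+1$.
\end{thm}

Macr\`i and Schmidt \cite{MS20} extended this result to a class of threefolds that includes complex principally polarized abelian threefolds of Picard rank one. The purpose of this article is to give a simpler proof of their theorem.

\subsubsection*{The main theorem}

Let $X$ be a smooth projective threefold over an algebraically closed field, with an ample divisor $H$. A curve $C\subset X$ has \emph{degree} $H\cdot C/H^3$, and a surface $D\subset X$ has \emph{degree} $H^2\cdot D/H^3$. By Riemann--Roch, the arithmetic genus of $C$ is $1+\frac12K_X\cdot C+\ch_3(\II_C)$, so the quantity to be bounded is $\ch_3(\II_C)$. For $d\in\frac12\Z_{>0}$ we set
\[
E(d,k):=\begin{cases}
\tilde E(d,k) & \text{if } d\in\Z,\\
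\tilde E(d,k)-\frac1{24} & \text{if } d\notin\Z.
\end{cases}
\]

\begin{thm}[{Macr\`i--Schmidt, \cite[Theorem 1.2]{MS20}}]
\label{thm:main}
Suppose that Assumptions \ref{assu:A}, \ref{assu:B}, and \ref{assu:C} hold for $X$. Let $k\geq1$ be an integer, and let $C\subset X$ be an integral curve of degree $d$ such that
\begin{itemize}
\item $C$ lies on no surface of degree less than $k$, and
\item $d>k(k-1)$.
\end{itemize}
Then
\[
\frac{\ch_3(\II_C)}{H^3}\leq E(d,k).
\]
\end{thm}

In \cite{MS20} the first hypothesis is written as a vanishing of global sections; see Remark \ref{rem:hypothesis}. The three assumptions are also theirs. The last one involves the tilt stability of Bayer, Macr\`i, and Toda \cite{BMT14}, whose definition is recalled in Section \ref{sec:background}.

\begin{assu}
\label{assu:A}
We have $\NS(X)=\Z\cdot H$. For all $E\in\Coh(X)$, the class $\ch_2(E)$ is an integer multiple of $H^2/2$, and $\ch_3(E)$ is an integer multiple of $H^3/6$.
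\end{assu}

\begin{assu}
\label{assu:B}
If $E$ is a slope semistable sheaf and $H\cdot\ch(E)=(r,c,s,u)$, then
\[
\Delta(E):=c^2-2rs\geq0.
\]
\end{assu}

\begin{assu}
\label{assu:C}
If $E\in\Coh^\beta(X)$ is $\nu_{\alpha,\beta}$-semistable and $H\cdot\ch^\beta(E)=(r,c,s,u)$, then
\[
Q_{\alpha,\beta}(E):=\alpha^2\Delta(E)+4s^2-6cu\geq0.
\]
\end{assu}

We prove slightly more. By Theorem \ref{thm:general}, the bound $\tilde E(d,k)$ holds in every degree and without the conditions on $\ch_2$ and $\ch_3$ in Assumption \ref{assu:A}. These conditions only serve to round $\tilde E$ down to $E$. Thus, besides $\PP^3$ \cite{Mac14}, Theorem \ref{thm:general} covers all complex Fano threefolds of Picard rank one \cite{Li19}, and all complex abelian threefolds of Picard rank one, whatever the type of the polarization \cite{MP16,BMS16}.

\subsubsection*{Strategy of the proof}

The argument in \cite{MS20} examines the walls at which $\II_C$ can be destabilized. It first establishes bounds on $\ch_3$ for semistable objects of rank $\pm1$, $0$, and $2$, partly by induction on the discriminant, and then goes through the possible walls case by case. Here we fix $\alpha>0$, let $t=-\beta$ run from $0$ to $\infty$, and keep track of a single object: the part $G_t$ of negative slope in the Harder--Narasimhan filtration of $\II_C$. Put
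\[
w(t):=\frac{H^2\cdot\ch_1^{-t}(G_t)}{H^3}.
\]
There are three steps.
\begin{enumerate}[(i)]
\item The function $w$ is piecewise affine with integer coefficients. Because $C$ is integral, its slope is at most $-1$ wherever $0<w(t)<\min\{t,k\}$ (Lemma \ref{lem:shape}).
\item As $t$ grows, $G_t$ changes only by losing semistable subobjects of slope zero. Applying Assumption \ref{assu:C} to these, regardless of their rank, gives (Proposition \ref{prop:moments})
\[
\int_0^\infty w(t)\,dt=d+\frac{\alpha^2}{2},\qquad \int_0^\infty t\,w(t)\,dt\geq\frac{\ch_3(\II_C)}{H^3}.
\]
\item There is an explicit function $v$ with the same integral as $w$ and with first moment $\tilde E(d+\alpha^2/2,k)$. By (i), once $w$ is below $v$ it never rises above it. Hence the first moment of $w$ is at most that of $v$, and we let $\alpha\to0$.
\end{enumerate}
The only input on tilt stability, apart from the assumptions, is the foundational Theorem \ref{thm:tilt}. No result proved in \cite{MS20} is used.

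\subsubsection*{Earlier work}

The three steps are modeled on Castelnuovo's method as used in \cite{GP78,Har80}. The function $w$ replaces the first difference of the Hilbert function of a general plane section, and step (i) replaces the connectedness of the numerical character. Cutting Harder--Narasimhan filtrations at tilt slope zero and varying $\beta$ is the idea behind the \emph{Chern degree functions} of Lahoz and Rojas \cite{LR23}, which build on the cohomological rank functions of Jiang and Pareschi \cite{JP20}. Lahoz and Rojas work on surfaces with $\alpha=0$, and they show that their functions fail to be differentiable exactly at factors of slope zero. Up to sign, $w$ is the derivative of the analogous function on a threefold with $\alpha>0$. What we add is that integrating this function bounds $\ch_3$, accurately enough to give the exact remainder term.

The link between Assumption \ref{assu:C} and the genus was noticed in \cite{BMT14}, and Sun \cite{Sun18} used it to prove weaker forms of Theorem \ref{thm:GP}. As in \cite{MS20}, the role of the integrality of $C$ is to control subobjects of $\II_C$. Wall-crossing has since given Castelnuovo-type bounds for arbitrary one-dimensional subschemes of other threefolds \cite{LiuR22,Liu24,LLPZ26}. We know of no earlier proof of Theorem \ref{thm:main} in its full generality other than the original one.

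\subsubsection*{Notation}

\begin{center}
\begin{tabular}{rl}
$\HH^i(E)$ & cohomology sheaves of an object $E\in\Db(X)$\\
$\ch^\beta(E)$ & the twisted Chern character $e^{-\beta H}\cdot\ch(E)$\\
$H\cdot\ch^\beta(E)$ & the vector $\bigl(H^{3-i}\cdot\ch_i^\beta(E)/H^3\bigr)_{0\leq i\leq3}$, with $\beta$ omitted if it is zero\\
$x_+$ & $\max\{x,0\}$\\
$w'$ & the right derivative of a piecewise affine function $w$
\end{tabular}
\end{center}

\section{Background on tilt stability}
\label{sec:background}

Assumptions \ref{assu:B} and \ref{assu:C} are in force from now on, and $\alpha>0$ is a fixed real number.

\subsection{Definition}

A sheaf with $H\cdot\ch=(r,c,s,u)$ has slope $\mu=c/r$, where $\mu=+\infty$ if $r=0$. For $\beta\in\R$, the category $\Coh^\beta(X)$ consists of the complexes $E$ with cohomology in degrees $-1$ and $0$ such that $\mu\leq\beta$ for all non-zero subsheaves of $\HH^{-1}(E)$ and $\mu>\beta$ for all non-zero quotients of $\HH^0(E)$. It is the heart of a bounded t-structure on $\Db(X)$.

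We use the variable $t=-\beta$, and we record the Chern character of $E\in\Db(X)$ in the polynomial
\[
p_E(t):=\frac{\ch_3^{-t}(E)-\frac{\alpha^2}{2}H^2\cdot\ch_1^{-t}(E)}{H^3}.
\]
It is additive in triangles, and its derivatives are
\[
p_E'(t)=\frac{H\cdot\ch_2^{-t}(E)}{H^3}-\frac{\alpha^2}{2}\ch_0(E),\qquad
p_E''(t)=\frac{H^2\cdot\ch_1^{-t}(E)}{H^3},\qquad
p_E'''(t)=\ch_0(E).
\]
An object $E\in\Coh^{-t}(X)$ has $p_E''(t)\geq0$, and its \emph{tilt slope} is
\[
\nu_{\alpha,-t}(E):=\frac{p_E'(t)}{p_E''(t)},
\]
or $+\infty$ if the denominator vanishes. A non-zero object $E$ is \emph{$\nu_{\alpha,-t}$-semistable} if $\nu_{\alpha,-t}(F)\leq\nu_{\alpha,-t}(E/F)$ for all subobjects $0\neq F\subsetneq E$ in $\Coh^{-t}(X)$. Note that $\Delta$ is unchanged if $\ch$ is replaced by $\ch^\beta$ in its definition.

\subsection{Deformations and inequalities}

\begin{thm}[{\cite[Corollary 7.3.2]{BMT14}, \cite[Theorem 3.5, Proposition B.2]{BMS16}}]
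\label{thm:tilt}
\leavevmode
\begin{enumerate}[(i)]
\item For every $t\in\R$, each $E\in\Coh^{-t}(X)$ has a unique finite filtration, its Harder--Narasimhan filtration, whose factors are $\nu_{\alpha,-t}$-semistable of strictly decreasing tilt slopes. We call these the \emph{$t$-slopes} of $E$.
\item Suppose that the $t_0$-slopes of $E\in\Coh^{-t_0}(X)$ lie in an open interval $J\subset\R$. Then for all $t$ close to $t_0$ we have $E\in\Coh^{-t}(X)$, and the $t$-slopes of $E$ lie in $J$.
\item Every $\nu_{\alpha,-t}$-semistable object has $\Delta\geq0$.
\end{enumerate}
\end{thm}

Part (ii) is the continuity of the largest and the smallest phase of $E$, which is what continuity of the family of tilt stabilities means in \cite[Appendix B]{BMS16}. As in \cite{MS20}, we use these facts over any algebraically closed field, since the characteristic enters their proofs only through Assumption \ref{assu:B}. A treatment over an arbitrary field is given in \cite[Section 9]{LM26}.

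\subsection{Objects of slope zero}

The next lemma contains our only use of Assumption \ref{assu:C}.

\begin{lem}
\label{lem:zero}
Let $S\in\Coh^{-t_0}(X)$ be $\nu_{\alpha,-t_0}$-semistable of tilt slope zero.
\begin{enumerate}[(i)]
\item We have $p_S(t_0)\leq0$, $p_S'(t_0)=0$, and $p_S''(t_0)>0$.
\item For $t\neq t_0$ close to $t_0$, all $t$-slopes of $S$ have the same sign as $t-t_0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Slope zero means that $H\cdot\ch^{-t_0}(S)=(r,c,\alpha^2r/2,u)$ with $c>0$. This gives the claims on the derivatives. Moreover,
\[
0\leq Q_{\alpha,-t_0}(S)=\alpha^2(c^2-\alpha^2r^2)+\alpha^4r^2-6cu=c(\alpha^2c-6u).
\]
Hence $u\leq\alpha^2c/6$, and $p_S(t_0)=u-\alpha^2c/2\leq0$.

(ii) By Theorem \ref{thm:tilt}(ii), the $t$-slopes of $S$ are defined for $t$ near $t_0$ and tend to $0$ as $t\to t_0$. If the claim fails, there are $t_i\to t_0$ with $t_i\neq t_0$, and Harder--Narasimhan factors $S_i$ of $S$ at $t_i$, whose slopes $\lambda_i\to0$ satisfy $\lambda_i(t_i-t_0)\leq0$. Put $r_i=\ch_0(S_i)$ and $c_i=p_{S_i}''(t_i)$. Then
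\[
0<c_i\leq p_S''(t_i),\qquad p_{S_i}'(t_i)=\lambda_ic_i,\qquad 0\leq\Delta(S_i)=c_i^2-2\lambda_ic_ir_i-\alpha^2r_i^2.
\]
So $c_i$, $p'_{S_i}(t_i)$, and $r_i$ are bounded. Therefore the integers $\ch_0(S_i)$, $H^2\cdot\ch_1(S_i)$, and $2H\cdot\ch_2(S_i)$ are bounded, and along a subsequence $p_{S_i}'$ is a fixed non-zero polynomial $q$. Since $q(t_i)=\lambda_ic_i\to0$, it vanishes at $t_0$, say to order $l\geq1$. We obtain the contradiction
\[
\frac{\lambda_i}{t_i-t_0}=\frac{q(t_i)}{(t_i-t_0)\,q'(t_i)}\longrightarrow\frac1l>0.\qedhere
\]
\end{proof}

\section{The genus bound}
\label{sec:bound}

We deduce Theorem \ref{thm:main} from the following statement.

\begin{thm}
\label{thm:general}
Suppose that Assumptions \ref{assu:B} and \ref{assu:C} hold, and that every divisor on $X$ is numerically equivalent to an integer multiple of $H$. Let $k\geq1$ be an integer, and let $C\subset X$ be an integral curve of degree $d$ that lies on no surface of degree less than $k$. Then
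\[
\frac{\ch_3(\II_C)}{H^3}\leq\tilde E(d,k).
\]
\end{thm}

We keep these hypotheses throughout the section. With $e:=\ch_3(\II_C)/H^3$ and $\delta:=d+\alpha^2/2$, we have
\[
p_{\II_C}(t)=\frac{t^3}{6}-\delta t+e.
\]

\subsection{The negative part of an ideal sheaf}

Let $t>0$, so that $\II_C\in\Coh^{-t}(X)$. If $F$ is a non-zero subobject of $\II_C$ with quotient $G$, then $\HH^{-1}(F)=0$, and
\[
0\to\HH^{-1}(G)\to F\to\II_C
\]
is an exact sequence of sheaves. Thus $F$ is a torsion-free sheaf with $\mu(F)>-t$, and so
\begin{equation}
\label{eq:sub}
\ch_0(F)\geq1,\qquad p_F''(t)>0.
\end{equation}
In particular, the $t$-slopes of $\II_C$ are finite. Its Harder--Narasimhan filtration determines a unique exact sequence
\[
0\to F_t\to\II_C\to G_t\to0
\]
in $\Coh^{-t}(X)$ such that the $t$-slopes of $F_t$ are non-negative and those of $G_t$ are negative. Either object may be zero. We define
\[
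w(t):=p_{G_t}''(t)=t-p_{F_t}''(t).
\]
Then $p'_{G_t}(t)\leq0$ and $0\leq w(t)\leq t$. Moreover, $w(t)=0$ if and only if $G_t=0$, and $w(t)=t$ if and only if $F_t=0$.

\begin{lem}
\label{lem:local}
Let $t_0>0$. Let $S$ be the Harder--Narasimhan factor of $\II_C$ of slope zero at $t_0$, with $S=0$ if there is none. For $t$ close to $t_0$, we have an equality of polynomials
\[
p_{G_t}=\begin{cases}
p_{G_{t_0}}+p_S & \text{if } t<t_0,\\
p_{G_{t_0}} & \text{if } t\geq t_0.
\end{cases}
\]
\end{lem}

\begin{proof}
In $\Coh^{-t_0}(X)$, the sheaf $\II_C$ has a filtration with factors $F^+$, $S$, and $G_{t_0}$, whose $t_0$-slopes lie in $(0,\infty)$, $\{0\}$, and $(-\infty,0)$, respectively. For $t$ close to $t_0$, Theorem \ref{thm:tilt}(ii) shows that this is still a filtration in $\Coh^{-t}(X)$, and that the slopes of $F^+$ and $G_{t_0}$ keep their signs. By Lemma \ref{lem:zero}(ii), the $t$-slopes of $S$ have the sign of $t-t_0$. Hence $G_t=G_{t_0}$ for $t>t_0$, while $G_t$ is an extension of $G_{t_0}$ by $S$ for $t<t_0$.
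\end{proof}

In particular, the polynomial $p_{G_t}$ changes only finitely often when $t$ ranges over a compact subset of $(0,\infty)$.

\begin{lem}
\label{lem:shape}
\leavevmode
\begin{enumerate}[(i)]
\item The function $w$ is right continuous and piecewise of the form $at+b$ with $a,b\in\Z$. All of its jumps are downward.
\item If $w(t_1)<t_1$, then $w$ is non-increasing on $[t_1,\infty)$.
\item If $0<w(t)<\min\{t,k\}$, then $w'(t)\leq-1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $r=\ch_0(F_t)$, and let $j$ be the integer with $\ch_1(F_t)\equiv-jH$. Then
\[
w(t)=(1-r)t+j.
\]
By Lemma \ref{lem:local}, the pair $(r,j)$ is a right continuous step function of $t$, so $w'(t)=1-r$. At a point $t_0$, the function $w$ drops by $p_S''(t_0)\geq0$.

(ii) Since $r\geq0$ and the jumps are downward, $t-w(t)$ is non-decreasing. For $t\geq t_1$ we therefore have $F_t\neq0$. By \eqref{eq:sub} this gives $r\geq1$, that is, $w'(t)\leq0$.

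(iii) Here $F_t\neq0$, and we have to exclude $r=1$. In that case the non-zero map $F_t\to\II_C$ between torsion-free sheaves of rank one is injective. Hence $F_t=\II_Z\cdot\II_D\subset\II_C$, where $\dim Z\leq1$ and $D$ is an effective divisor of degree $j=w(t)$. As $j<k$, the curve $C$ is not contained in $D$. Since $C$ is integral, it follows that $C\subset Z$, and so $\deg Z\geq d$. Using $0<j<t$, we find
\[
p_{G_t}'(t)=p_{\II_C}'(t)-p_{F_t}'(t)=\frac{t^2-(t-j)^2}{2}+\deg Z-d>0.
\]
This contradicts $p'_{G_t}(t)\leq0$.
\end{proof}

\begin{prop}
\label{prop:moments}
We have $w(t)=0$ for $t\gg0$, and
\[
\int_0^\infty w(t)\,dt=\delta,\qquad \int_0^\infty t\,w(t)\,dt\geq e.
\]
\end{prop}

\begin{proof}
First, $G_t=\II_C$ for all small $t>0$. Otherwise $w(t_1)<t_1$ for arbitrarily small $t_1$, and Lemma \ref{lem:shape}(ii) forces $w=0$ identically. Then $F_t=\II_C$ for all $t$, which is impossible because $p_{\II_C}'(t)<0$ for small $t$.

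Now consider the functions
\[
\varphi(t):=p_{G_t}'(t),\qquad \psi(t):=t\,p_{G_t}'(t)-p_{G_t}(t).
\]
As $t\to0$, they tend to $-\delta$ and $-e$. On an interval where the polynomial $p_{G_t}$ does not change, their derivatives are $w(t)$ and $t\,w(t)$. At a point $t_0$ where it changes, Lemmas \ref{lem:local} and \ref{lem:zero}(i) show that $\varphi$ is continuous and that $\psi$ jumps by $p_S(t_0)\leq0$. Hence, for all $T>0$,
\begin{equation}
\label{eq:integrals}
\int_0^Tw(t)\,dt=\delta+\varphi(T),\qquad \int_0^Tt\,w(t)\,dt\geq e+\psi(T).
\end{equation}

It remains to see that $G_T=0$ for $T\gg0$, since then $\varphi(T)=\psi(T)=0$. As $\varphi\leq0$, the function $w$ is integrable by \eqref{eq:integrals}. In particular $w(t_1)<t_1$ for some $t_1$, and by Lemma \ref{lem:shape}(ii) the function $w$ eventually decreases to $0$. By Lemma \ref{lem:shape}(iii) it reaches $0$ in finite time.
\end{proof}

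\subsection{A comparison function}

Write $\delta=km-f$ with $m\in\Z_{>0}$ and $0\leq f<k$, and set $n:=k+m$. Consider the following rectangle with one corner removed:
\[
Y:=\bigl([0,m]\times[0,k]\bigr)\setminus\bigl([m-1,m]\times[k-f,k]\bigr)\subset\R^2.
\]
For $t>0$, let $v(t)$ be the length of the set $\{y\in\R:(t-y,y)\in Y\}$.

\begin{lem}
\label{lem:model}
\leavevmode
\begin{enumerate}[(i)]
\item We have $\int_0^\infty v(t)\,dt=\delta$ and $\int_0^\infty t\,v(t)\,dt=\tilde E(\delta,k)$.
\item We have $0\leq v(t)\leq\min\{t,k,(n-t)_+\}$.
\item The function $v$ is continuous and piecewise affine, and its slopes are integers $\geq-2$. If $v'(t)=-2$, then $t+v(t)>n-1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The first integral is the area of $Y$. The second is the integral of $x+y$ over $Y$. Evaluating $x+y$ at the centers of the two rectangles, we find that it equals
\begin{equation}
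\label{eq:E}
\frac{kmn}{2}-f\left(n-\frac{f+1}{2}\right).
\end{equation}
Substituting $\delta=km-f$ in the definition of $\tilde E(\delta,k)$ gives the same expression.

(ii) This follows from $Y\subset[0,m]\times[0,k]$.

(iii) For a quadrant $[a,\infty)\times[b,\infty)$ in place of $Y$, the length would be $(t-a-b)_+$. By inclusion and exclusion over the six corners of $Y$,
\[
v(t)=t-(t-k)_+-(t-m)_+-(t-n+f+1)_++(t-n+f)_++(t-n+1)_+.
\]
This proves the first claim. If $v'(t)=-2$, then each of the three subtracted terms has slope one at $t$, and the last two terms have slope zero. Thus $t<n-f$, and
\[
t+v(t)=2n-f-1-t>n-1.\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}

\begin{lem}
\label{lem:crossing}
If $w(t_1)<v(t_1)$, then $w(t)\leq v(t)$ for all $t\geq t_1$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:model}(ii) we have $w(t_1)<\min\{t_1,k\}$ and $t_1+w(t_1)<n$. Let $t\geq t_1$ be a point with $w(t)>v(t)$. By Lemma \ref{lem:shape}(ii) we have $0<w<\min\{t_1,k\}$ on $[t_1,t]$, so $w'\leq-1$ on this interval by Lemma \ref{lem:shape}(iii). In particular, $t+w(t)<n$.

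Suppose that $w'(t)>v'(t)$. Both slopes are integers, so $w'(t)=-1$ and $v'(t)=-2$. The first equality and Lemma \ref{lem:shape}(i) show that $t+w(t)$ is an integer. The second gives
\[
n-1<t+v(t)<t+w(t)<n,
\]
which is absurd.

Thus on $[t_1,\infty)$ the function $w-v$ has non-positive slope wherever it is positive. Since its jumps are downward, $(w-v)_+$ is non-increasing on $[t_1,\infty)$. It vanishes at $t_1$, and hence on the whole ray.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The functions $w$ and $v$ have the same integral $\delta$. If $w\geq v$ everywhere, they agree almost everywhere and have the same first moment. Otherwise, let $\tau:=\inf\{t>0:w(t)<v(t)\}$. By Lemma \ref{lem:crossing} we have $(t-\tau)(w(t)-v(t))\leq0$ for all $t>0$, and therefore
\[
\int_0^\infty t\,\bigl(w(t)-v(t)\bigr)\,dt=\int_0^\infty(t-\tau)\bigl(w(t)-v(t)\bigr)\,dt\leq0.
\]
In both cases, Proposition \ref{prop:moments} and Lemma \ref{lem:model}(i) give
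\[
e\leq\int_0^\infty t\,w(t)\,dt\leq\int_0^\infty t\,v(t)\,dt=\tilde E\left(d+\frac{\alpha^2}{2},k\right).
\]
The remainder term in $\tilde E$ equals $\frac{k-1}{2k}f(k-f)$, which vanishes at both $f=0$ and $f=k$. So $\tilde E$ is continuous in its first argument, and we conclude by letting $\alpha\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $e\leq\tilde E(d,k)$ by Theorem \ref{thm:general}, and $d\in\frac12\Z$ and $e\in\frac16\Z$ by Assumption \ref{assu:A}. If $d\in\Z$, we are done. Otherwise $d=km-f$ with $f\in\frac12+\Z$, and formula \eqref{eq:E}, with $d$ in place of $\delta$, shows that $\tilde E(d,k)\in\frac38+\frac12\Z$. The largest element of $\frac16\Z$ not exceeding this number is $\tilde E(d,k)-\frac1{24}=E(d,k)$.
\end{proof}

\begin{rem}
\label{rem:hypothesis}
In \cite{MS20} the hypothesis on surfaces is written as $H^0(\II_C((k-1)H'))=0$ for all $H'\equiv H$, and it is applied in the form stated in Theorem \ref{thm:main} (see the proof of \cite[Lemma 3.14]{MS20}). Since $\NS(X)=\Z\cdot H$ and $\Pic^0(X)$ is divisible, this vanishing says that no effective divisor of degree exactly $k-1$ contains $C$. If $X$ contains a surface of degree one, as in all the examples of \cite{MS20}, then adding multiples of that surface shows that the two formulations are equivalent.

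If $X$ contains no surface of degree one, the vanishing has to be understood in all degrees up to $k-1$, because the bound would otherwise fail on $X$. Indeed, let $C$ be the intersection of general very ample surfaces of degrees $a$ and $b\gg a$, and let $k=a+2$. By B\'ezout's theorem, a divisor of degree $a+1$ through $C$ would contain the first surface and leave a residual surface of degree one. So there is no such divisor, and yet $e=\frac{d^2}{2a}+\frac{da}{2}>E(d,k)$ for $b\gg a$. Nothing is therefore lost by our formulation.
\end{rem}

\end{document}
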